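\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\e}{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large {\bf On realizability of symplectic singularities as associated
varieties of vertex algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that the level of an affine $sl_2$ in a finitely strongly
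generated conical vertex superalgebra is determined modulo $\Z$ by the tangent
space at any fixed symplectic point of the associated variety. Consequently,
there are conical symplectic singularities which are not the associated variety
of any such algebra. In particular, the closure of the minimal nilpotent orbit
of a simple Lie algebra is an associated variety if and only if the type is not
$B_l$ with $l\geq 4.$ Moreover, the proportion of nilpotent orbit closures in
$so_N$ or $sp_N$ which are associated varieties tends to zero.
\end{abstract}

\section{Introduction}

The subject of this paper is the question whether every conical symplectic
singularity is the associated variety $X_V$ of a vertex algebra $V.$ The answer
is negative, even if $V$ is allowed to be a superalgebra, to have half integral
weights, to be nonsimple and to have no conformal vector. The closure of the
minimal nilpotent orbit of a simple Lie algebra $\g$ occurs exactly when $\g$
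is not of type $B_l$ with $l\geq 4.$ Almost all nilpotent orbit closures of
types $B, C, D$ fail to occur, and so do the instanton moduli spaces of
$SO(2l+1)$ for $l\geq 4.$

The associated variety is the reduced spectrum of the Poisson algebra
$R_V=V/C_2(V)$ \cite{Z}, \cite{A1}. If it has finitely many symplectic leaves,
then $V$ is called quasi-lisse \cite{AK}. Beem and Rastelli conjectured that
the Higgs branch of a four dimensional $N=2$ superconformal field theory is the
associated variety of its vertex operator algebra \cite{BR}. Higgs branches are
expected to be symplectic singularities in the sense of \cite{Be}, and much
work has gone into attaching a vertex algebra to a given symplectic
singularity. This has been done for many nilpotent orbit closures \cite{A2},
\cite{AM}, \cite{FS}, for the Moore-Tachikawa varieties \cite{A3} and for
symmetric powers of the plane \cite{AKM}. See \cite{CSYZ} for recent work on
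quiver varieties.

Obstructions are known for particular constructions. Chiral differential
operators on a smooth variety are obstructed by the second Chern character
\cite{GMS}. Arakawa and Moreau showed that the minimal $W$-algebra of type
$B_l,$ $l\geq 4,$ is never $C_2$-cofinite, so that no simple affine vertex
algebra of this type has the minimal orbit closure as its associated variety
\cite{AM}. This is the closest earlier result. In physics, anomaly matching
restricts the theories which become free on a given Higgs branch \cite{STZ},
\cite{BMR}. However, $X_V$ does not see the nilpotent elements of $R_V,$ and
additional nilpotent generators can remove an obstruction. The chiral de Rham
complex is the standard example. To our knowledge, no conical symplectic
singularity was known to be excluded for all vertex operator algebras of CFT
type.

We find an obstruction which nilpotent generators cannot remove. Suppose that
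$V_1$ contains $sl_2$ at level $k,$ and that $x\in X_V$ is a fixed point at
which $X_V$ is smooth and symplectic. We prove that
\[
k+\tfrac12\ind(T_xX_V)\in\Z,
\]
where $\ind$ is the Dynkin index. So the parity of $\ind(T_xX_V)$ is the same
at all such points, and this is a condition on the Poisson variety alone. The
main idea is to complete $V$ at $x$ and to split off a Weyl algebra of finite
rank, equivariantly for the $sl_2$ attached to the affine simple root. The Weyl
algebra accounts for the half integer. On the remaining factor the two root
vectors are so close to being nilpotent that the weights must be integers.

Several ingredients have precedents. The formula is a rigorous form, modulo
$\Z,$ of the anomaly matching in \cite{STZ}, \cite{BMR}, and the parity is that
of Witten's $SU(2)$ anomaly \cite{W}. When $X_V$ is a point, the integrality of
the level goes back to \cite{DM}. Our filtration is a variant of the one in
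\cite{Li}, and the splitting is modeled on the decomposition of completed
enveloping algebras in \cite{Lo}. For nilpotent orbits, the same parity explains
why wave front sets for classical $p$-adic groups are special \cite{Mo},
\cite{JLS}. Our condition is only shown to be necessary. Apart from the minimal
orbits, we do not determine which of the varieties satisfying it occur.

Here is the plan. Section 2 fixes the notation and collects the known
realizations of minimal orbit closures. Section 3 contains the main theorem and
its proof. In Section 4 we apply it to nilpotent orbits, type by type, and to
instantons. For the basic theory of vertex superalgebras and of nilpotent orbits
we refer to \cite{K} and \cite{CM}.

\section{Associated varieties $X_V$}

By a {\em conical vertex superalgebra} we mean a finitely strongly generated
vertex superalgebra over $\C$ with a grading
\[
V=\bigoplus_{n\in\frac12\Z_{\geq0}}V_n,\qquad V_0=\C\1,
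\]
such that $a_nb\in V_{r+s-n-1}$ for $a\in V_r$ and $b\in V_s.$ Here
$Y(a,z)=\sum_na_nz^{-n-1}.$ No relation between weight and parity is assumed.
Each $V_n$ is finite dimensional. Every finitely strongly generated vertex
operator algebra of CFT type is an example. We write $D$ for the translation
operator, so that $D\1=0$ and $[D,a_n]=-na_{n-1}.$ Brackets of operators are
supercommutators, and
\begin{equation}\label{comm}
[a_m,b_n]=\sum_{j\geq0}\binom mj(a_jb)_{m+n-j}.
\end{equation}

Let $C_2(V)$ be the span of all $a_{-2}b.$ Then $R_V=V/C_2(V)$ is a finitely
generated Poisson superalgebra with product $a_{-1}b$ and bracket $a_0b$
\cite{Z}. Let $\n$ be its nilradical, which contains the odd part. The
associated variety is defined by $\C[X_V]=R_V/\n.$ This is a graded Poisson
algebra whose bracket has degree $-1.$ We regard a point $x\in X_V$ as a linear
functional on $V.$ We call $x$ a {\em symplectic point} if $X_V$ is smooth at
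$x$ and the Poisson bivector is nondegenerate there. A graded affine Poisson
variety is {\em realizable} if it is isomorphic, with its grading, to $X_V$ for
some conical vertex superalgebra $V.$

The even part of $V_1$ is a finite dimensional Lie algebra with bracket $a_0b$
and symmetric invariant form given by $a_1b=(a,b)\1.$ It maps onto
$\C[X_V]_1.$ By Levi's theorem, any simple Lie subalgebra $\g$ of $\C[X_V]_1$
lifts to $V_1,$ and then
\[
[a_m,b_n]=[a,b]_{m+n}+m(a,b)\delta_{m+n,0}\qquad(a,b\in\g).
\]
If $\kk\subset V_1$ is an even subalgebra isomorphic to $sl_2,$ with standard
basis $e,h,f,$ its {\em level} is $k=(e,f)=\frac12(h,h).$ The Dynkin index of a
finite dimensional $\kk$-module $U$ is the integer
\[
\ind(U)=\tfrac12\tr_U(h^2).
\]
Thus $\ind(\C^2)=1.$ A point $x\in X_V$ is {\em fixed} by $\kk$ if $x(a_0b)=0$
for all $a\in\kk$ and $b\in V.$ In this case $\kk$ acts on $T_xX_V.$

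For a nonzero nilpotent orbit $\OO$ in a simple Lie algebra $\g\cong\g^*,$ the
closure $\overline{\OO}$ and its normalization are graded so that linear
functions have weight $1.$ The normalization is a conical symplectic
singularity, and the closure of the minimal orbit $\OO_{\min}$ is normal
\cite{Be}. The next lemma shows that for vertex operator algebras nothing is
lost by requiring isomorphisms to be graded.

\begin{lem}\label{graded}
Let $V$ be a conical vertex superalgebra with integral weights. If $X_V$ and
$\overline{\OO}$ are isomorphic as Poisson varieties, then they are isomorphic
as graded Poisson varieties.
\end{lem}

\begin{proof}
The ideal $\m$ of elements of positive weight in $\C[X_V]$ is a maximal ideal
and a Poisson ideal. So it corresponds to $0\in\overline{\OO},$ and
$\m/\m^2\cong\g$ as a Lie algebra. The weight minus $1$ defines a grading of
$\g$ by nonnegative integers. Its positive part is a nilpotent ideal, hence
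zero. Thus $\C[X_V]$ is generated in weight $1,$ and
$\C[X_V]\cong\bigoplus_i\m^i/\m^{i+1}\cong\C[\overline{\OO}]$ as graded Poisson
algebras.
\end{proof}

Let $L_k(\g)$ be the simple affine vertex superalgebra of level $k.$ We will use
the realizations below, taken from \cite{A2}, \cite{AM} and \cite{FS}.

\begin{thm}\label{known}
(1) The associated variety of $L_k(\g)$ is $\overline{\OO}_{\min}$ in each of
the following cases: $\g$ is of type $G_2,F_4,E_6,E_7,E_8$ and
$k=-h^{\vee}/6-1;$ $\g$ is of type $D_l,$ $l\geq4,$ and $k=-2;$ $\g$ is of type
$C_l,$ $l\geq1,$ and $k=-1/2;$ $\g$ is of type $B_3$ and $k=-3/2.$

(2) For $n\geq3,$ the associated variety of $L_1(psl(n|n))$ is the closure of
the minimal nilpotent orbit of $sl_n.$
\end{thm}

\section{Levels and fixed points of $X_V$}

Our main result is as follows.

\begin{thm}\label{main}
Let $V$ be a conical vertex superalgebra and let $\kk\cong sl_2$ be an even
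subalgebra of $V_1$ of level $k.$ If $x$ is a symplectic point of $X_V$ fixed
by $\kk,$ then
\[
k+\tfrac12\ind(T_xX_V)\in\Z.
\]
\end{thm}

The level does not depend on $x.$ Lifting $\kk$ as in Section 2 therefore gives

\begin{cor}\label{parity}
Let $X$ be realizable and let $\kk\cong sl_2$ be a subalgebra of $\C[X]_1.$
Then $\ind(T_xX)$ has the same parity at all symplectic points $x$ fixed by
$\kk.$
\end{cor}

For the proof we introduce a filtration attached to $x.$ The weight grading of
$V$ is not compatible with it and is used only for finiteness. Under the zero
modes, $V$ is a sum of finite dimensional $\kk$-modules. We call the eigenvalues
of $h_0,$ and of ${\rm ad}\,h_0,$ {\em charges}.

Let $M\subset V$ be the kernel of $x.$ Then $V=\C\1\oplus M.$ Since $x$ is
fixed, $a_0V\subset M$ for $a\in\kk.$ So $M$ is a $\kk$-module containing $\kk.$
Choose an even $\kk$-submodule $E\subset M$ which maps isomorphically onto the
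cotangent space $T_x^*X_V.$ The skew form $\<a,b\>=x(a_0b)$ on $E$ is
nondegenerate. Fix an integer $\nu\geq2$ with $\n^\nu=0$ and set
\[
\e=\frac1{2\nu}.
\]

We consider two kinds of {\em letters}. An {\em ordinary letter} is an operator
$a_n$ with $a\in M$ even or odd, and it is assigned the degree $\e-n-1.$ A
{\em symplectic letter} is an operator $a_n$ with $a\in E,$ and it is assigned
the degree $\frac12-n-1.$ The identity operator is the empty product of letters
and has degree $0.$ For $s\in\e\Z,$ let $A^s\subset{\rm End}\,V$ be the span of
the products of letters of total degree at least $s.$ Set
\[
A=\bigcup_sA^s,\qquad V^s=A^s\1,\qquad
\gr A=\bigoplus_sA^s/A^{s+\e},\qquad G=\bigoplus_sV^s/V^{s+\e}.
\]
Then $G$ is a $\gr A$-module generated by the class $\bar\1$ of $\1.$ The
{\em symbol} of a letter of degree $s$ is its class in $A^s/A^{s+\e}.$

\begin{lem}\label{filt}
(1) The symbols of ordinary letters supercommute with $\gr A.$ The symbols
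$\bar a_n$ of symplectic letters satisfy
$[\bar a_m,\bar b_n]=\delta_{m+n,-1}\<a,b\>.$

(2) If $\xi\in\kk,$ $i\in\Z$ and $a_n$ is a letter of degree $s,$ then
$[\xi_i,a_n]-(\xi_0a)_{i+n}\in A^{s-i+\e}.$ In particular,
$[\xi_i,A^s]\subset A^{s-i}.$

(3) We have $V^s=V$ for $s\leq0,$ $V^{\e}=M$ and $C_2(V)\subset V^1.$ In
particular, $\bar\1\neq0.$
\end{lem}

\begin{proof}
Let $a_m,b_n$ be letters of degrees $r,s.$ Then $r+s\leq-m-n-1,$ with equality
only if both are symplectic. In (\ref{comm}) write $a_jb=x(a_jb)\1+u^j$ with
$u^j\in M.$ The ordinary letter $u^j_{m+n-j}$ has degree
$\e+j-m-n-1\geq r+s+\e.$ The scalar term occurs only for $j=m+n+1,$ and then
$r+s\leq-j.$ So its degree $0$ exceeds $r+s$ unless $j=0$ and both letters are
symplectic. This gives (1).

Expand $[\xi_i,a_n]$ in the same way. The term with $j=0$ is
$(\xi_0a)_{i+n},$ a letter of the same kind as $a_n$ and of degree $s-i.$ For
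$j\geq1,$ both the scalar and the ordinary letter have degree at least
$j-i-n-1\geq s-i+\frac12.$ This gives (2).

By the first paragraph, the bracket of two letters is a combination of single
letters and the identity, with no loss of degree. We may therefore move the
letters $a_n$ with $n\geq0$ to the right, where they kill $\1.$ By induction on
length, $V^s$ is spanned by products of letters $a_n$ with $n<0,$ of total
degree at least $s,$ applied to $\1.$ Such letters map $V$ into $M.$ Hence
$V^\e\subset M,$ and $a=a_{-1}\1$ gives the opposite inclusion. It follows that
$V^0=V.$ Finally, $C_2(V)$ is spanned by the $a_{-2}b$ with $a\in M,$ and
$a_{-2}$ has degree $1+\e.$
\end{proof}

Let $\mathcal H\subset\gr A$ be the span of the symbols of the symplectic
letters. It is isomorphic to $E\otimes\C[t^{\pm1}]$ and carries the skew form
given by the bracket. Write $\mathcal H=\mathcal H_+\oplus\mathcal H_-$
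according to the sign of the degree. Let $C\subset G$ be the span of the vectors
obtained by applying symbols of ordinary letters to $\bar\1.$ Being a cyclic
module for a supercommutative algebra, $C$ is itself a supercommutative algebra.
The operator $D$ maps $V^s$ into $V^{s+1}$ and induces a derivation of $C.$

\begin{lem}\label{G}
We have $G=S(\mathcal H_+)\otimes C,$ where $\mathcal H_+$ acts by
multiplication and $\mathcal H_-$ by differentiation on the first factor. The
space $G_\e=M/V^{2\e}$ is finite dimensional. The algebra $C$ is generated by
the elements $D^ju$ with $j\geq0$ and $u\in G_\e$ even or odd, and all of them
are nilpotent.
\end{lem}

\begin{proof}
By Lemma \ref{filt} (1), $\mathcal H_-$ kills $C$ and $G=S(\mathcal H_+)C.$ The
Heisenberg relations then give the first assertion. The generation statement
follows from $a_{-j-1}\1=D^ja/j!.$

By the choice of $E,$ the space $M$ is spanned by $E,$ the products $a_{-1}b$
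with $a,b\in M,$ and the preimage of $\n.$ The first two, and also $C_2(V),$ lie
in $V^{2\e}.$ Since $R_V$ is finitely generated, $G_\e$ is finite dimensional.
Moreover, each even $u\in G_\e$ is the class of an even vector $a$ in the
preimage of $\n.$ Then $(a_{-1})^\nu\1\in C_2(V)\subset V^1,$ while
$\nu\e=\frac12.$ Hence $u^\nu=0$ in $C.$ In characteristic zero a derivation
preserves the nilradical of a commutative algebra, so every $D^ju$ is nilpotent.
Odd elements have square zero.
\end{proof}

The operators
\[
e_{-1},\qquad H=h_0-k,\qquad f_1
\]
form a standard basis of a Lie algebra $\s\cong sl_2$ contained in $A.$ We let
$\s$ act on $A$ by brackets. By (\ref{comm}), $({\rm ad}\,e_{-1})^ra_n$ is a
combination of modes of the vectors $e_{j_1}\cdots e_{j_r}a$ with all
$j_i\geq0.$ These vectors have bounded weight and their charges grow with $r,$
so they vanish for large $r.$ The same holds for $f_1.$ Thus $A$ is a sum of
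finite dimensional $\s$-modules, and it is completely reducible.

Let $A^s[\mu]$ be the part of $A^s$ of charge $\mu$ and set
\[
B^s=\bigoplus_{\mu\in\Z}A^{s+\mu/2}[\mu].
\]
This is a multiplicative filtration of $A.$ By Lemma \ref{filt} (2) it consists
of $\s$-submodules. Its associated graded algebra is again $\gr A,$ where an
element of degree $d$ and charge $\mu$ now has the {\em shifted degree}
$d-\mu/2.$

Fix a positive integer $\mu_0$ bounding the absolute values of the charges on
$E$ and on $G_\e.$ Let $P_\ell$ be the part of $\mathcal H$ of shifted degree
$\ell,$ and put
\[
P=\bigoplus_{|\ell|\leq4\mu_0}P_\ell.
\]
Each $P_\ell$ is a finite dimensional $\s$-module, paired nondegenerately with
$P_{-\ell}.$ So $P$ is a finite dimensional symplectic $\s$-module. We denote
its form by $\<\ ,\ \>$ as well. Let $\widehat V=\varprojlim V/V^s,$ with the
induced filtration $\widehat V^s.$ The algebra $A$ acts continuously on
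$\widehat V,$ and the associated graded space of $\widehat V$ is $G.$

\begin{lem}\label{darboux}
There is a linear map $\pi:P\to{\rm End}\,\widehat V$ such that
\[
[\pi(p),\pi(p')]=\<p,p'\>,\qquad[\xi,\pi(p)]=\pi(\xi p)
\]
for $p,p'\in P$ and $\xi\in\s.$ If $p$ has degree $d,$ then $\pi(p)$ maps
$\widehat V^s$ into $\widehat V^{s+d}$ and induces the operator $p$ on $G.$
\end{lem}

\begin{proof}
By complete reducibility, we can lift each $P_\ell\subset B^\ell/B^{\ell+\e}$
to the even part of $B^\ell$ by an $\s$-homomorphism $\pi.$ Put
$c(p,p')=[\pi(p),\pi(p')]-\<p,p'\>.$ Suppose that
\begin{equation}\label{error}
c(P_\ell,P_{\ell'})\subset B^{\ell+\ell'+r}
\end{equation}
for all $\ell,\ell',$ where $r\geq\e.$ This is true for $r=\e.$ We show how to
increase $r$ by $\e.$

Taking classes in (\ref{error}) gives an $\s$-homomorphism
$\bar c:\Lambda^2P\to\gr A$ of shifted degree $r.$ By the Jacobi identity,
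\[
[p,\bar c(p',p'')]+[p',\bar c(p'',p)]+[p'',\bar c(p,p')]=0.
\]
The algebra $\gr A$ is generated by $P$ and by elements commuting with $P.$ So
it is the tensor product of the Weyl algebra of $P$ with its centralizer.
Identify the Weyl algebra with $S(P)$ by symmetrization. The operators
${\rm ad}\,p$ then become the constant vector fields on $P^*,$ and $\bar c$
becomes a closed polynomial $2$-form with coefficients in the centralizer. By
the Poincar\'e lemma, there is a linear map $\bar u:P\to\gr A$ with
\[
\bar c(p,p')=[p,\bar u(p')]+[\bar u(p),p'].
\]
We may replace $\bar u$ by its even, $\s$-invariant component of shifted degree
$r.$ Lift it to an even $\s$-homomorphism $u$ with
$u(P_\ell)\subset B^{\ell+r}.$ Since $2r\geq r+\e,$ the map $\pi-u$ satisfies
(\ref{error}) with $r+\e$ in place of $r.$

An $\s$-homomorphism preserves charges. Hence $u(p)\in A^{d+r}$ if $p$ has
degree $d.$ The successive corrections therefore converge as operators on
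$\widehat V,$ and the limit has the required properties.
\end{proof}

With these lemmas in hand, we turn to Theorem \ref{main}.

\begin{proof}
We identify $P$ with $\pi(P).$ Choose a basis $q_i$ of $P\cap\mathcal H_+$
which is homogeneous for degree and charge, and let $\mu_i$ be the charge of
$q_i.$ Let $p_i$ be the basis of $P\cap\mathcal H_-$ with
$[p_i,q_j]=\delta_{ij}.$ Set
\[
\Omega=\{w\in\widehat V\,|\,p_iw=0\text{ for all }i\},\qquad
v=\prod_i\Big(\sum_{r\geq0}\frac{(-1)^r}{r!}q_i^rp_i^r\Big)\1.
\]
The series converge because $q_i^r\widehat V\subset\widehat V^{r/2}.$ The
relation $[p_i,q_i]=1$ shows that $v\in\Omega.$ Also $h_0v=0$ and
$v-\1\in\widehat V^{1/2}.$ In particular, $v\notin\widehat V^\e.$

For $\xi\in\s,$ let $Q(\xi)$ be the symmetric quadratic element of the Weyl
algebra of $P$ such that $[Q(\xi),p]=[\xi,p]$ for all $p\in P.$ Then $Q$ is a
Lie algebra homomorphism and $\xi'=\xi-Q(\xi)$ commutes with $P.$ It follows
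that $\xi\mapsto\xi'$ is a representation of $\s$ on $\Omega.$ Write $e',H',f'$
for the images of $e_{-1},H,f_1.$ The operators $e'$ and $f'$ have charges $2$
and $-2.$ The letters $e_{-1},f_1$ have degrees $\e,\e-2,$ and
$Q(e_{-1}),Q(f_1)$ have degrees $1,-1.$ Thus
\begin{equation}\label{deg}
e'\widehat V^s\subset\widehat V^s,\qquad f'\widehat V^s\subset\widehat V^{s-2}.
\end{equation}

We next compute the weight of $v.$ We have
$Q(H)=\sum_i\mu_i(q_ip_i+\frac12).$ A basis vector of $E$ of charge $\mu$
contributes one $q_i$ for each $d\in\frac12+\Z$ with $0<d\leq4\mu_0+\mu/2.$ For
$\mu>0$ this number exceeds the corresponding number for $-\mu$ by exactly
$\mu.$ Therefore $\sum_i\mu_i=\frac12\tr_E(h^2)=\ind(T_xX_V),$ and
\[
H'v=\lambda v,\qquad\lambda=-k-\tfrac12\ind(T_xX_V).
\]

We claim that there is a constant $b$ such that
\begin{equation}\label{small}
(e')^mv,\ (f')^mv\in\widehat V^{6m-b}\qquad\text{for all }m\geq1.
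\end{equation}
If one of these vectors is nonzero, its leading term in $G$ has charge $\pm2m$
and is killed by all $p_i.$ By Lemma \ref{G}, this leading term is a polynomial
in the homogeneous elements of $\mathcal H_+$ outside $P$ and in the $D^ju,$
where $u$ runs through a basis of $G_\e$ homogeneous for charge and parity. All
these variables have charge at most $\mu_0$ in absolute value. They have degree
at least $3\mu_0,$ except for the finitely many $D^ju$ with $j<3\mu_0.$ The
exceptions are nilpotent, so a nonzero monomial contains at most $b_0$ of them,
where $b_0$ does not depend on $m.$ A nonzero monomial of charge $\pm2m$ has at
least $2m/\mu_0$ factors, hence degree at least $3\mu_0(2m/\mu_0-b_0).$ This
proves (\ref{small}) with $b=3\mu_0b_0.$

Put $z=f'e'$ and $\alpha_i=i(\lambda+i+1)$ for $i\in\Z.$ The relations of
$sl_2$ give
\[
(f')^m(e')^mv=\prod_{i=0}^{m-1}(z-\alpha_i)v,\qquad
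(e')^m(f')^mv=\prod_{i=-m}^{-1}(z-\alpha_i)v.
\]
Assume that $\lambda\notin\Z.$ Since
$\alpha_i-\alpha_j=(i-j)(\lambda+i+j+1),$ the two polynomials in $z$ are
coprime. So there are polynomials $F_1,F_2$ of degree less than $m$ such that
\[
v=F_1(z)(f')^m(e')^mv+F_2(z)(e')^m(f')^mv.
\]
By (\ref{deg}) and (\ref{small}), the right side lies in $\widehat V^{2m-b}.$
For large $m$ this contradicts $v\notin\widehat V^\e.$ Hence $\lambda\in\Z.$
\end{proof}

\section{Realizability of $\overline{\OO}$}

We now apply Theorem \ref{main} to nilpotent orbits. Say that a nonzero
nilpotent orbit $\OO\subset\g$ is {\em realizable} if $\overline{\OO}$ or its
normalization is realizable. Our aim is the following theorem.

\begin{thm}\label{orbits}
(1) The minimal nilpotent orbit of a simple Lie algebra $\g$ is realizable if
and only if $\g$ is not of type $B_l$ with $l\geq4.$

(2) The proportion of realizable orbits among the nilpotent orbits of $so_N,$
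or of $sp_N$ with $N$ even, tends to $0$ as $N\to\infty.$
\end{thm}

By Lemma \ref{graded}, it follows that for $l\geq4$ no finitely strongly
generated vertex operator algebra of CFT type has an associated variety Poisson
isomorphic to the minimal orbit closure of $B_l.$

Choose an $sl_2$-triple containing $y\in\OO.$ Let $\g=\bigoplus_i\g(i)$ be the
eigenspace decomposition for its semisimple element, and let $\g^\natural$ be
the centralizer of the triple.

\begin{lem}\label{crit}
If $\OO$ is realizable, there is an invariant symmetric bilinear form on $\g,$
possibly zero, such that every subalgebra $\kk\cong sl_2$ of $\g^\natural$
satisfies
\[
k_{\kk}+\tfrac12\ind_{\kk}(\g(1))\in\Z,
\]
where $k_\kk$ is the level of $\kk$ for this form.
\end{lem}

\begin{proof}
Lift $\g$ to $V_1$ and take the form of Section 2. The point $y$ is symplectic
and is fixed by $\kk,$ with tangent space $\g/\g^y.$ As $\kk$-modules,
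$\g^y\cong\g(0)\oplus\g(1)$ and $\g(i)\cong\g(-i).$ Hence
$\ind(\g/\g^y)\equiv\ind(\g(1))$ modulo $2,$ and Theorem \ref{main} applies.
\end{proof}

Suppose that $\g=so(U)$ or $sp(U),$ and that the partition of $\OO$ has $m_j$
parts equal to $j.$ Then $U=\bigoplus_j\C^j\otimes U_j,$ where $\C^j$ is the
irreducible module for the triple and $\dim U_j=m_j.$ The space $U_j$ is
symplectic if $\g=so(U)$ and $j$ is even, or if $\g=sp(U)$ and $j$ is odd.
Otherwise it is orthogonal. The algebra $\g^\natural$ is the sum of the
corresponding Lie algebras \cite{CM}, and the Clebsch-Gordan formula gives
\[
\g(1)\cong\bigoplus_{i\ {\rm odd},\ j\ {\rm even}}
(U_i\otimes U_j)^{\oplus\min(i,j)}.
\]
Write the form in Lemma \ref{crit} as $\kappa\tr_U(ab).$ If $\kk$ acts on $U_j$
with index $\iota$ and trivially on the other $U_i,$ the lemma says that
\begin{equation}\label{classical}
\iota\Big(2j\kappa+\sum_{i\not\equiv j\ ({\rm mod}\ 2)}\min(i,j)m_i\Big)\in2\Z.
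\end{equation}
We can take $\iota=1$ if $U_j$ is nonzero and symplectic, and $\iota=2$ if $U_j$
is orthogonal of dimension at least $4.$ Parts are counted with multiplicity
below.

\subsection{$B_l$ and $D_l$}\label{BD}
Let $\OO\subset so_N$ be realizable, and assume that $m_i\geq4$ for some odd
$i.$ Then $2i\kappa\in\Z$ by (\ref{classical}). Let $j$ be an even part and let
$n_j$ be the number of odd parts less than $j.$ Again by (\ref{classical}),
$2j\kappa$ is an integer congruent to $n_j$ modulo $2.$ Its odd multiple
$i(2j\kappa)=j(2i\kappa)$ is even. Therefore
\begin{center}
{\em the number of odd parts below each even part is even.}
\end{center}
This is the condition that $\OO$ is special \cite{CM}.

The minimal orbit has partition $(2^2,1^{N-4}).$ If $N\geq9$ is odd, then
$m_1\geq4$ and $n_2=N-4$ is odd. So this orbit is not realizable. All other
types occur in Theorem \ref{known}, since $A_1=C_1$ and $B_2=C_2.$ This proves
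Theorem \ref{orbits} (1).

\subsection{$C_l$}\label{CC}
Let $\OO\subset sp_N$ be realizable. For an odd part $j,$ let $n_j$ be the
number of even parts greater than $j.$ By (\ref{classical}), $2j\kappa$ is an
integer congruent to $n_j$ modulo $2.$ For two odd parts $j,j'$ we get
$n_j\equiv2jj'\kappa\equiv n_{j'}$ modulo $2.$ That is,
\begin{center}
{\em the number of even parts between any two odd parts is even.}
\end{center}
For instance, the orbit $(3,3,2,1,1)$ of $sp_{10}$ is not realizable.

We can now prove Theorem \ref{orbits} (2). Let $a(N)$ be the number of
orthogonal, respectively symplectic, partitions of $N.$ The generating
functions are
\[
\prod_{j\geq1}\frac1{(1-q^{2j-1})(1-q^{4j})},\qquad
\prod_{j\geq1}\frac1{(1-q^{2j})(1-q^{4j-2})}.
\]
By Meinardus's theorem \cite[Theorem 6.2]{An},
$a(N)\sim c_1N^{c_2}e^{c_3\sqrt N}$ for constants $c_1,c_2,c_3,$ where $N$ is
even in the symplectic case. So $a(N-s)/a(N)\to1$ for each fixed even $s.$
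Removing parts in pairs, we conclude that almost all of these partitions
contain any fixed finite list of parts. In particular, the very even
partitions, which label two orbits, are negligible.

Fix $r\geq1.$ Let $I=\{3,5,\ldots,2r+1\}$ in the orthogonal case and
$I=\{2,4,\ldots,2r\}$ in the symplectic case. Consider the realizable partitions
which contain each of $2,3,\ldots,2r+2$ and have $m_1\geq4+\sum_{i\in I}i.$ By
the two conditions just obtained, $m_i$ is even for every $i\in I.$ For a subset
$J\subset I,$ replace $\sum_{i\in J}i$ parts equal to $1$ by the elements of
$J.$ The result is a partition of $N$ of the same type. The parities of its
multiplicities determine $J,$ and hence the original partition. So the
partitions under consideration number at most $2^{-r}a(N).$ The proportion of
realizable orbits is thus at most $2^{-r}+o(1),$ and $r$ is arbitrary.

\subsection{$E_7$ and $E_8$}
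Let $\OO$ be the orbit $(3A_1)'$ of $E_7$ or the orbit $3A_1$ of $E_8$
\cite{CM}, \cite{JLS}. The semisimple part of $\g(0)$ has type $A_1+A_5$ or
$A_1+E_6,$ and $\g^\natural$ has type $A_1+C_3$ or $A_1+F_4.$ We have
$\g(1)=\C^2\otimes U$ with $\dim U=15$ or $27.$ The first factor $A_1$ acts on
$\g(1)$ with odd index $\dim U.$ A long root $sl_2$ of the second factor acts
with even index $2\ind(U).$ Both are root subalgebras of $\g,$ so they have the
same level. By Lemma \ref{crit}, neither orbit is realizable.

\subsection{Instantons of type $B_l$}
Corollary \ref{parity} also applies to varieties without a dense orbit. Let
$N\geq9$ be odd and $n\geq1.$ Let $X$ be the reduced affine Hamiltonian
reduction by $Sp_{2n}$ in the ADHM construction of $SO(N)$-instantons of charge
$n,$ with the ADHM coordinates in weight $\frac12.$ The moment map for the
change of framing gives $so_N\subset\C[X]_1.$ The regular ADHM data give
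symplectic points of $X.$ They correspond to orthogonal bundles $F$ of rank $N$
on ${\mathbb P}^2$ with $c_2(F)=2n,$ trivialized along a line \cite{Do}. The
tangent space at $F$ is $H^1({\mathbb P}^2,(\Lambda^2F)(-1)).$ Recall that
$\dim H^1({\mathbb P}^2,F'(-1))=c_2(F')$ for any bundle $F'$ which is trivial
along a line.

For $a=0,1,$ take $F=(\C^2\otimes F_1)\oplus F_2,$ where $F_1$ is a framed
$SL_2$-bundle with $c_2=a$ and $F_2$ is a framed orthogonal bundle of rank $N-4$
with $c_2=2(n-a).$ Such an $F_2$ exists because $N-4\geq4.$ The subalgebra
$\kk=sl(\C^2)$ of $so_N$ fixes both points. It acts nontrivially only on the
summands $S^2\C^2\otimes{\mathcal O}$ and $\C^2\otimes F_1\otimes F_2$ of
$\Lambda^2F,$ and the first contributes nothing to the tangent space. Hence
\[
\ind(T_FX)=c_2(F_1\otimes F_2)=(N-4)a+4(n-a).
\]
This is even for $a=0$ and odd for $a=1.$ So $X$ is not realizable for any
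$n\geq1.$

\end{document}
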